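\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\rk{\operatorname{rk}}

\title[A space that embeds only into universal lattices]{A uniformly convex space that embeds only into universal Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete proved that a linear copy of $C[0,1]$ in a Banach lattice forces a lattice copy. We show that a far smaller subspace has the same effect: there is a separable uniformly convex space $E$ such that every Banach lattice containing $E$ linearly contains $C[0,1]$ as a sublattice. In particular, $E$ embeds into no Banach lattice with separable dual. We also find the exact point at which this phenomenon begins. For $1<p<\infty$ and $p\le q\le\infty$ the following are equivalent:
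\begin{enumerate}
\item every Banach space with a finite-dimensional decomposition satisfying upper $\ell_p$ and lower $\ell_q$ estimates embeds into a Banach lattice with separable dual;
\item $\frac1p-\frac1q<\frac12$.
\end{enumerate}
It follows that a Banach lattice with separable dual may contain a hereditarily indecomposable space.
\end{abstract}

\maketitle

\section{Introduction}

Every separable Banach space is a subspace of the Banach lattice $C[0,1]$. It is much less clear how small a Banach lattice containing a given space can be or, in other words, which sublattices are forced by the presence of a given subspace.

The classical result of this kind says that a linear copy of $c_0$ forces a lattice copy of $c_0$ (see \cite{MN}). Building on work of H.P.~Lotz and H.P.~Rosenthal \cite{LR} and of N.~Ghoussoub \cite{Gh}, A.~Avil\'es, G.~Mart\'inez-Cervantes, A.~Rueda Zoca and P.~Tradacete \cite{AMRT} proved the same for $C[0,1]$. They also showed that the separable Banach lattices which force themselves in this way are, up to lattice isomorphism, the sublattices of $C[0,1]$. Banach lattices thus fall into two classes. Those of the first class contain $C[0,1]$ as a sublattice, and so are universal for separable Banach spaces. The second class, studied by N.~Ghoussoub and W.B.~Johnson \cite{GJ}, includes all order continuous lattices and all lattices with separable dual. Which Banach spaces are subspaces of lattices of the second class?

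Experience with Banach spaces suggests that all spaces with separable dual should be. Such a space embeds into a space with a shrinking basis \cite{Z}, and even into an $\mathcal L_\infty$-space whose dual is isomorphic to $\ell_1$ \cite{FOS}. Moreover, one separable reflexive space contains all separable uniformly convex spaces \cite{OS}. For lattices some loss is unavoidable. Every infinite-dimensional subspace of an order continuous lattice contains an unconditional basic sequence \cite{FJT}, so the reflexive space of Gowers and Maurey \cite{GM} forces a lattice copy of $c_0$. But a copy of $c_0$ is compatible with a separable dual. Another obstruction comes from a theorem of Lotz (see \cite[\S5.4]{MN}): a separable Banach lattice without copies of $\ell_1$ has separable dual, so the James tree space \cite{J} lies in no lattice without copies of $\ell_1$. This argument rests on the nonseparability of the dual. We know of no earlier example of a space with separable dual that does not embed into a lattice with separable dual.

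Our main result shows that the failure can be total, even for uniformly convex spaces.

\begin{main}\label{A}
There is a uniformly convex Banach space $E$ with a basis such that, for every Banach lattice $X$, the space $E$ is linearly embeddable in $X$ if and only if $C[0,1]$ is lattice embeddable in $X$. Given any $4<q<\infty$, we can take $E$ with modulus of convexity of power type $q$ and modulus of smoothness of power type $q'$.
\end{main}

So the universal subspace in the hypothesis of \cite[Theorem A]{AMRT} can be replaced by a superreflexive one, and the embedding theorems of \cite{Z,OS} have no analogue for lattices.

The proof isolates a configuration of vectors, which we call a Brownian tree. In a Banach lattice, the sum of the vectors along a branch of such a tree is large while their square function is bounded. If the lattice does not contain $C[0,1]$, we find a branch whose consecutive pieces are almost disjoint, and this is incompatible with the other two facts. We use two published theorems:
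\begin{enumerate}[(I)]
\item \cite[Theorem 1]{R} If $K$ is a compact metric space and $T\colon C(K)\to X$ is an operator whose adjoint has nonseparable range, then $T$ is an isomorphism on some subspace isomorphic to $C[0,1]$.
\item \cite[Theorem A]{AMRT} If $C[0,1]$ is linearly embeddable in a Banach lattice, then it is lattice embeddable in it.
\end{enumerate}
The combinatorial step is a version of Pt\'ak's lemma \cite{Pt}, proved by repeated averaging in the spirit of \cite{AMT}. The space $E$ is $\theta$-Hilbertian in the sense of Pisier \cite{Pi}. Its definition borrows from James \cite{J} and from the interpolation spaces of Pisier and Xu \cite{PX}.

\bigskip

Theorem \ref{A} is proved in Section \ref{S2}. In Section \ref{S3} we determine how far from $\ell_p$ a space has to be in order to behave like $E$. By a \emph{$(p,q)$-decomposition} we mean a finite-dimensional decomposition for which there is a constant $C$ with
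$$C^{-1}\Big(\sum\|z_i\|^q\Big)^{1/q}\le\Big\|\sum z_i\Big\|\le C\Big(\sum\|z_i\|^p\Big)^{1/p}$$
for all successive blocks $z_1<\dots<z_k$.

\begin{main}\label{B}
For $1<p<\infty$ and $p\le q\le\infty$ the following are equivalent:
\begin{enumerate}
\item every Banach space with a $(p,q)$-decomposition is linearly embeddable in a Banach lattice whose dual has an unconditional basis, and so is separable;
\item every such space is linearly embeddable in a Banach lattice in which $C[0,1]$ is not lattice embeddable;
\item $\frac1p-\frac1q<\frac12$.
\end{enumerate}
\end{main}

The lattices in (1) are built from a multiplicative cascade of Mandelbrot \cite{KP}. They give the following positive results.

\begin{main}\label{C}
Each of the following spaces is linearly embeddable in a Banach lattice with separable dual:
\begin{enumerate}
\item any separable space that has an equivalent norm with modulus of smoothness of power type $p$ and an equivalent norm with modulus of convexity of power type $q$, where $1<p\le2\le q<\infty$ and $\frac1p-\frac1q<\frac12$;
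\item any space with an asymptotic $\ell_2$ basis.
\end{enumerate}
In particular, some Banach lattice with separable dual contains a hereditarily indecomposable space.
\end{main}

Part (1) shows that the number $4$ in Theorem \ref{A} cannot be lowered. The last assertion shows that the theorem of \cite{FJT} quoted above does not extend to lattices with separable dual. Some open problems are collected at the end.

\bigskip

\textbf{Notation.} We follow \cite{LT} and \cite{MN}. Scalars are real, except where complex interpolation is used. \emph{Linearly embeddable} means isomorphic to a subspace, and \emph{lattice embeddable} means lattice isomorphic to a closed sublattice. The conjugate exponent of $p$ is $p'$, and $\ell_q$-sums have their usual meaning for $q=\infty$. We write $\D_j$ for the set of intervals $[k2^{-j},(k+1)2^{-j})$ with $0\le k<2^j$, and $\D=\bigcup_{j\ge0}\D_j$. The length of an interval $I$ is $|I|$.

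An inequality between continuous positively homogeneous functions of finitely many real variables remains true for elements of a Banach lattice \cite[Theorem 1.d.1]{LT}. In particular, Khintchine's inequality gives, in any Banach lattice,
\begin{equation}\label{khin}
\Big\|\Big(\sum x_k^2\Big)^{1/2}\Big\|\le\sqrt2\,\max_{\varepsilon_k=\pm1}\Big\|\sum\varepsilon_kx_k\Big\|.
\end{equation}

\section{Subspaces that force a lattice copy of $C[0,1]$}\label{S2}

We first prove a criterion for the lattice embeddability of $C[0,1]$, and then construct a uniformly convex space that meets it.

A \emph{node} is a finite sequence
$$t=\big((I_1,n_1),\dots,(I_m,n_m)\big),\qquad m\ge0,\quad I_i\in\D,\quad n_i\in\N,$$
such that $I_1$ begins at $0$ and each $I_{i+1}$ begins where $I_i$ ends. One may think of a walk through the time interval $[0,1)$, in which each step can be taken in infinitely many ways. The countable set $\T$ of nodes is ordered by extension, and $\T^+=\T\setminus\{\emptyset\}$. We put $\tau(t)=\sum_i|I_i|$ and, for $t\neq\emptyset$, $I_t=I_m$ and $\lambda(t)=|I_m|$. For a finite set $A\subseteq\T^+$ let $\lambda(A)=\sum_{r\in A}\lambda(r)$. An interval $I\in\D$ is \emph{admissible} for $t$ if it begins at $\tau(t)$. A \emph{segment} is a set $(s,t]=\{r:s\prec r\preceq t\}$ with $s\prec t$. Note that $\lambda((s,t])=\tau(t)-\tau(s)\le1$.

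A node $t$ is \emph{complete} if $\tau(t)=1$. In that case the intervals $I_r$, $r\in(\emptyset,t]$, partition $[0,1)$, and we let $V_t\subseteq L_2[0,1]$ be the space of functions that are constant on each of them. The Haar system consists of the constant $1$ and the functions $h_I$, $I\in\D$, normalized in $L_2$. If $I$ strictly contains some $I_r$, then $h_I\in V_t$. Otherwise $I$ lies inside some $I_r$, and $h_I$ is orthogonal to $V_t$. Hence the set $\HH_t$ of members of the Haar system that belong to $V_t$ is an orthonormal basis of $V_t$. Given vectors $(y_r)_{r\in\T^+}$, we write
$$R_t\varphi=\sum_{r\in(\emptyset,t]}\varphi(I_r)\,y_r\qquad(\varphi\in V_t),$$
where $\varphi(I_r)$ is the value of $\varphi$ on $I_r$.

\begin{defn}
A family $(y_r)_{r\in\T^+}$ in a Banach space is a \emph{Brownian tree} if there are constants $c,C>0$ and $2<q\le\infty$ such that:
\begin{enumerate}[(B1)]
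\item $\|R_t1\|\ge c$ for every complete $t$;
\item $\big\|\sum_{h\in\HH_t}\varepsilon_hR_th\big\|\le C$ for every complete $t$ and all signs $\varepsilon_h$;
\item $\big\|\sum_na_n\,y_{s^\frown(I,n)}\big\|\le C\|a\|_q$ for every node $s$, every $I$ admissible for $s$ and every finitely supported $a=(a_n)$.
\end{enumerate}
\end{defn}

The name comes from (B2): the primitive of $\sum\varepsilon_hh$ is the L\'evy--Ciesielski series of Brownian motion, with signs in place of Gaussian variables. Clearly, linear embeddings carry Brownian trees to Brownian trees.

We need two lemmas. Call $\U\subseteq\T^+$ \emph{rich} if, for every $s\in\T$ and every $I$ admissible for $s$, there is $n$ with $s^\frown(I,n)\in\U$. Call a nonempty family $\F$ of finite chains of $\T^+$ \emph{compact} if it is closed under taking subsets and no infinite chain has all its finite subsets in $\F$.

\begin{lem}\label{ptak}
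Let $\U$ be rich and let $\F$ be compact. For every node $s$, every $J$ admissible for $s$ and every $\eta>0$ there is $t\succ s$ such that $\tau(t)=\tau(s)+|J|$, $(s,t]\subseteq\U$ and
$$\lambda\big(A\cap(s,t]\big)\le\eta|J|\quad\text{for all }A\in\F.$$
\end{lem}

\begin{proof}
For $\{r\}\in\F$, let $\F_r$ be the family of those $B$ such that $\{r\}\cup B\in\F$ and all members of $B$ strictly extend $r$. It is again compact. Since $\F$ is well founded under end extension, it has an ordinal rank, given by $\rk\F=\sup\{\rk\F_r+1:\{r\}\in\F\}$. A finite union of compact families is compact, and its rank is the largest of their ranks.

We argue by induction on $\rk\F$, for all $s$, $J$ and $\eta$ at once. If $\rk\F=0$, then $\F=\{\emptyset\}$ and any $t=s^\frown(J,n)\in\U$ works. Let $\rk\F>0$. Split $J$ into consecutive dyadic intervals $J_1,\dots,J_N$ of equal length, with $1/N\le\eta/2$. Put $t_0=s$. Once $t_{i-1}$ is chosen, the family
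$$\F^i=\{\emptyset\}\cup\bigcup\big\{\F_r:\ s\prec r\preceq t_{i-1},\ \{r\}\in\F\big\}$$
is compact and has smaller rank than $\F$. Let $t_i$ be given by the induction hypothesis applied to $\F^i$, $t_{i-1}$, $J_i$ and $\eta/2$. We claim that $t=t_N$ is as required.

Let $A\in\F$ be a nonempty subset of $(s,t]$. Its least element $r$ lies in some $(t_{i-1},t_i]$, and $A\setminus\{r\}\in\F^k$ for all $k>i$. Therefore
$$\lambda(A)\le|J_i|+\sum_{k>i}\frac\eta2|J_k|\le\eta|J|.$$
As $\F$ is closed under subsets, this proves the lemma.
\end{proof}

\begin{lem}\label{average}
Let $X$ be a Banach lattice in which $C[0,1]$ is not linearly embeddable. Let $(y_r)_{r\in\T^+}$ be a family in $X$ such that all the sequences $(|y_{s^\frown(I,n)}|)_n$ are weakly null. Then, for every $u\in X_+$, every node $s$, every $J$ admissible for $s$ and every $\eta>0$, there is $t\succ s$ with $\tau(t)=\tau(s)+|J|$ and
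$$\Big\|\sum_{r\in(s,t]}|y_r|\wedge\big(\lambda(r)u\big)\Big\|\le\eta.$$
\end{lem}

\begin{proof}
We may assume that $u\ne0$. Put $g_r=(|y_r|/\lambda(r))\wedge u$. Then $0\le g_r\le u$, and the sequences $(g_{s^\frown(I,n)})_n$ are weakly null. Give the principal ideal of $u$ the norm whose unit ball is $[-u,u]$, and let $G$ be its closed sublattice generated by $u$ and all the $g_r$. By Kakutani's theorem, $G$ is isometric to $C(K)$ for a compact metric space $K$. Let $T\colon G\to X$ be the inclusion. By (I), $T^*$ has separable range. Choose $(\nu_k)$ in $X^*$ such that $(T^*\nu_k)$ is dense in this range.

Let $\U$ be the set of nodes $r\in\T^+$ such that $|\nu_k(g_r)|\le1/m$ for all $k\le m$, where $m$ is the number of terms of $r$. Weak nullity shows that $\U$ is rich. If $r_1\prec r_2\prec\cdots$ belong to $\U$, then $\nu_k(g_{r_i})\to0$ for every $k$. Since the $g_r$ lie in the unit ball of $G$, it follows that
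\begin{equation}\label{null}
\nu(g_{r_i})\to0\quad\text{for every }\nu\in X^*.
\end{equation}

Let $\delta=\eta/(1+\|u\|)$. Let $\F$ consist of the finite chains $A\subseteq\U$ for which some positive $\nu\in B_{X^*}$ satisfies $\nu(g_r)\ge\delta$ for all $r\in A$. If an infinite chain had all its finite subsets in $\F$, then by weak$^*$ compactness a single $\nu$ would serve for the whole chain, contrary to \eqref{null}. So $\F$ is compact. Take $t$ as in Lemma \ref{ptak}, with $\delta$ in place of $\eta$. For any positive $\nu\in B_{X^*}$, the set $A=\{r\in(s,t]:\nu(g_r)\ge\delta\}$ belongs to $\F$, whence
$$\nu\Big(\sum_{r\in(s,t]}\lambda(r)g_r\Big)\le\delta|J|+\|u\|\lambda(A)\le\eta.$$
Taking the supremum over $\nu$ finishes the proof.
\end{proof}

\begin{thm}\label{criterion}
If a Banach lattice $X$ contains a Brownian tree, then $C[0,1]$ is lattice embeddable in $X$.
\end{thm}

\begin{proof}
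Let $(y_r)$ be a Brownian tree in $X$. By (II), it is enough to reach a contradiction under the assumption that $C[0,1]$ is not linearly embeddable in $X$. We use (B3) to make Lemma \ref{average} available, and (B2) to bound a square function. Then we build a complete node that violates (B1).

\medskip
\textbf{Step 1. The moduli of immediate successors are weakly null.}

Fix $s$ and $I$, and write $z_n=y_{s^\frown(I,n)}$. For any set $F$ of $N$ indices, \eqref{khin} and (B3) give
$$\Big\|\frac1N\sum_{n\in F}|z_n|\Big\|\le N^{-1/2}\Big\|\Big(\sum_{n\in F}z_n^2\Big)^{1/2}\Big\|\le\sqrt2\,C\,N^{1/q-1/2}.$$
As $q>2$, it follows that $\nu(|z_n|)\to0$ for every positive $\nu\in X^*$. Thus $(|z_n|)$ is weakly null.

\medskip
\textbf{Step 2. The square function of a complete node.}

For complete $t$ put
$$Q_t=\Big(\sum_{r\in(\emptyset,t]}\frac{y_r^2}{\lambda(r)}\Big)^{1/2}.$$
The functions $\lambda(r)^{-1/2}\chi_{I_r}$ form an orthonormal basis of $V_t$, and $R_t$ maps them to the vectors $\lambda(r)^{-1/2}y_r$. The Euclidean norm is invariant under orthogonal matrices, so $Q_t=\big(\sum_{h\in\HH_t}(R_th)^2\big)^{1/2}$. By \eqref{khin} and (B2),
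\begin{equation}\label{square}
\|Q_t\|\le\sqrt2\,C.
\end{equation}

\medskip
\textbf{Step 3. A complete node with almost disjoint pieces.}

Fix a power $N$ of $2$ and numbers $L,\eta>0$. We choose nodes $\emptyset=t_0\prec t_1\prec\dots\prec t_N$ with $\tau(t_i)=i/N$, and we write
$$a_i=\sum_{r\in(t_{i-1},t_i]}|y_r|,\qquad m_0=0,\qquad m_i=a_1\vee\dots\vee a_i.$$
Given $t_{i-1}$, Lemma \ref{average} with $u=Lm_{i-1}$ provides $t_i$ such that
$$b_i=\sum_{r\in(t_{i-1},t_i]}|y_r|\wedge\big(\lambda(r)Lm_{i-1}\big)\quad\text{satisfies}\quad\|b_i\|\le\eta.$$
The node $t=t_N$ is complete. We claim that
\begin{equation}\label{two}
m_N\le\frac{Q_t}{\sqrt N}\qquad\text{and}\qquad a_i\wedge m_{i-1}\le b_i+\frac{Q_t}{2\sqrt L}\quad(1\le i\le N).
\end{equation}
All these expressions are continuous and positively homogeneous in the variables $y_r$, $r\in(\emptyset,t]$, so we may suppose that the $y_r$ are real numbers. The first inequality is then Cauchy--Schwarz, because $\lambda((t_{i-1},t_i])=1/N$. The second is trivial if $m=m_{i-1}$ is zero. If $m>0$, apply the inequality $|y|\le|y|\wedge w+y^2/(4w)$ with $y=y_r$ and $w=\lambda(r)Lm$, and sum over $r\in(t_{i-1},t_i]$. We get $a_i\le b_i+Q_t^2/(4Lm)$, and hence
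$$a_i\wedge m\le b_i+\min\Big\{m,\frac{Q_t^2}{4Lm}\Big\}\le b_i+\frac{Q_t}{2\sqrt L}.$$
This proves \eqref{two}.

Summing the identities $a_i+m_{i-1}=m_i+a_i\wedge m_{i-1}$, we obtain
$$|R_t1|\le\sum_{i=1}^Na_i=m_N+\sum_{i=1}^Na_i\wedge m_{i-1}.$$
Now (B1), \eqref{square} and \eqref{two} yield
$$c\le\sqrt2\,C\Big(\frac1{\sqrt N}+\frac N{2\sqrt L}\Big)+N\eta.$$
This is false if we take first $N$ large, then $L$ large and $\eta$ small.
\end{proof}

We turn to the construction of spaces that contain Brownian trees. Let $(e_r)_{r\in\T^+}$ be the unit vectors of $c_{00}(\T^+)$. Enumerate $\T^+$ so that every node comes after its predecessors. A nonempty intersection of a segment with an interval of this enumeration is then a segment. For a scalar family $x=(x_r)$ and a segment $S$ put
$$x(S)=\sum_{r\in S}\lambda(r)x_r.$$
For the family $y_r=e_r$, a complete node $t$ and $\varphi\in V_t$, we have
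\begin{equation}\label{integral}
(R_t\varphi)(S)=\int_U\varphi,\qquad\text{where }U=\bigcup\{I_r:r\in S\cap(\emptyset,t]\}.
\end{equation}
Here $U$ is an interval, possibly empty, of length at most $\lambda(S)$. Disjoint segments give disjoint intervals.

A sum $\varphi=\sum_{h\in\HH_t}\varepsilon_hh$ can be written as $\pm1+\sum_{j\ge0}\varphi_j$, where $\varphi_j\in V_t$ collects the terms $\pm h_I$ with $I\in\D_j$. The primitive of $\varphi_j$ that vanishes at $0$ is bounded by $2^{-j/2-1}$. So, for every interval $U$,
\begin{equation}\label{haar}
|\varphi_j|\le2^{j/2}\qquad\text{and}\qquad\Big|\int_U\varphi_j\Big|\le\min\{2^{j/2}|U|,\,2^{-j/2}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $4<q<\infty$, and put $\theta=2/q<\frac12$ and $p=q'$. Let $G_0$ and $G_1$ be the Banach spaces of complex families $x=(x_r)_{r\in\T^+}$ for which, respectively,
$$\|x\|_{G_0}=\sup_{S\text{ segment}}|x(S)|\qquad\text{and}\qquad\|x\|_{G_1}=\Big(\sum_r\lambda(r)|x_r|^2\Big)^{1/2}$$
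are finite. Since $\lambda(S)\le1$, we have $\|x\|_{G_0}\le\|x\|_{G_1}$. Let $E$ be the closed real linear span of the vectors $e_r$ in the complex interpolation space $[G_0,G_1]_\theta$. We use the standard properties of this method \cite[Chapter 4 and Theorem 5.1.2]{BL}. In particular,
\begin{equation}\label{interp}
\|x\|_{G_0}\le\|x\|_E\le\|x\|_{G_0}^{1-\theta}\|x\|_{G_1}^\theta\qquad(x\in c_{00}(\T^+)).
\end{equation}
The projections onto intervals of the enumeration are contractive on $G_0$ and on $G_1$, hence on $E$. So $(e_r)$ is a basis of $E$.

The map $(x,y)\mapsto(x+y,x-y)$ has norm at most $1$ from $G_0\oplus_1G_0$ to $G_0\oplus_\infty G_0$. It has norm $\sqrt2$ on the Hilbert space $G_1\oplus_2G_1$. By interpolation, $E$ satisfies Clarkson's inequality
$$\big(\|x+y\|^q+\|x-y\|^q\big)^{1/q}\le2^{1/q}\big(\|x\|^p+\|y\|^p\big)^{1/p}.$$
For unit vectors $x,y$ this gives $\|\frac{x+y}2\|^q+\|\frac{x-y}2\|^q\le1$. For $\|x\|=1$ and arbitrary $y$ it gives $\frac12(\|x+y\|+\|x-y\|)\le(1+\|y\|^p)^{1/p}$. Thus the moduli of $E$ have the stated power types.

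We check that $(e_r)$ is a Brownian tree in $E$. Let $t$ be complete. Both $\|R_t1\|_{G_0}$ and $\|R_t1\|_{G_1}$ equal $1$, so $\|R_t1\|_E=1$ by \eqref{interp}. This is (B1). By \eqref{integral} and \eqref{haar},
$$\|R_t\varphi_j\|_{G_0}\le2^{-j/2},\qquad\|R_t\varphi_j\|_{G_1}=\|\varphi_j\|_{L_2}\le2^{j/2}.$$
Hence $\|R_t\varphi_j\|_E\le2^{-j(1/2-\theta)}$. These bounds are summable because $\theta<\frac12$, and (B2) follows. Finally, a segment contains at most one of the nodes $s^\frown(I,n)$, $n\in\N$. So $a\mapsto\sum_na_ne_{s^\frown(I,n)}$ is contractive from $\ell_\infty^N$ to $G_0$ and from $\ell_2^N$ to $G_1$, for every $N$. It is therefore contractive from $\ell_q^N$ to $E$, which is (B3).

If $E$ is linearly embeddable in a Banach lattice $X$, then $X$ contains a Brownian tree and Theorem \ref{criterion} applies. The converse holds because $E$ is separable, and so embeds into $C[0,1]$.
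\end{proof}

Combining the two theorems, we obtain the following list.

\begin{cor}
For a Banach lattice $X$ the following are equivalent:
\begin{enumerate}
\item $X$ contains a Brownian tree;
\item $E$ is linearly embeddable in $X$;
\item every separable uniformly convex space is linearly embeddable in $X$;
\item every separable Banach space is linearly embeddable in $X$;
\item $C[0,1]$ is lattice embeddable in $X$.
\end{enumerate}
\end{cor}

Local unconditional structure cannot replace the lattice structure here. Indeed, by \cite[Theorem A]{FOS}, $E$ embeds into an $\mathcal L_\infty$-space whose dual is isomorphic to $\ell_1$.

\section{Subspaces of Banach lattices with separable dual}\label{S3}

We now prove Theorems \ref{B} and \ref{C}. The negative half of Theorem \ref{B}, including the critical case, comes from a weighted James tree space.

\begin{prop}\label{james}
Let $1<p<\infty$, $p\le q\le\infty$ and $\frac1p-\frac1q\ge\frac12$. There is a Banach space with a basis that is both a $(p,q)$-decomposition and a Brownian tree.
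\end{prop}

\begin{proof}
Take the completion of $c_{00}(\T^+)$ under the norm
$$\|x\|=\sup\Big(\sum_k\Big|\frac{x(S_k)}{\lambda(S_k)^{1/p'}}\Big|^q\Big)^{1/q},$$
where the supremum is over all finite families of pairwise disjoint segments.

Intersecting a segment with an interval of the enumeration does not increase $\lambda$. It follows that $(e_r)$ is a bimonotone basis. It also follows that a block can be normed by segments inside any interval that contains its support, which gives the lower $\ell_q$ estimate with constant $1$.

For the upper estimate, let $x=\sum x_i$ with $x_i$ supported on successive intervals $A_i$, and let $(S_k)$ be disjoint segments. Put $S_{ki}=S_k\cap A_i$ and $c_{ki}=|x_i(S_{ki})|/\lambda(S_{ki})^{1/p'}$, with $c_{ki}=0$ if $S_{ki}$ is empty. By H\"older's inequality,
$$|x(S_k)|\le\sum_ic_{ki}\lambda(S_{ki})^{1/p'}\le\lambda(S_k)^{1/p'}\Big(\sum_ic_{ki}^p\Big)^{1/p}.$$
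Since $q\ge p$, Minkowski's inequality gives
$$\Big(\sum_k\Big(\sum_ic_{ki}^p\Big)^{q/p}\Big)^{1/q}\le\Big(\sum_i\Big(\sum_kc_{ki}^q\Big)^{p/q}\Big)^{1/p}\le\Big(\sum_i\|x_i\|^p\Big)^{1/p}.$$

It remains to verify (B1)--(B3). The single segment $(\emptyset,t]$ gives (B1). Our hypotheses imply $q>2$, and (B3) holds because a segment contains at most one of the nodes $s^\frown(I,n)$ and $\lambda(r)^{1-1/p'}\le1$. For (B2), let $\varphi=\sum_{h\in\HH_t}\varepsilon_hh$. Summing \eqref{haar} over $j$ gives the H\"older estimate of Ciesielski \cite{Ci}, namely $|\int_U\varphi|\le8|U|^{1/2}$ for all intervals $U$. Given disjoint segments $S_k$, let $U_k$ be the disjoint intervals in \eqref{integral}. Whenever $U_k$ is nonempty,
$$\frac{|(R_t\varphi)(S_k)|}{\lambda(S_k)^{1/p'}}\le8|U_k|^{1/p-1/2}\le8|U_k|^{1/q}.$$
Hence $\|R_t\varphi\|\le8$.
\end{proof}

\begin{thm}\label{embed}
Let $1<p<\infty$, $p\le q\le\infty$ and $\frac1p-\frac1q<\frac12$. Every Banach space $Z$ with a $(p,q)$-decomposition is linearly embeddable in a Banach lattice $X$ such that $X^*$ has an unconditional basis.
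\end{thm}

\begin{proof}
The plan is to replace each functional in a norming set by a random functional that has the same mean and is almost surely finitely supported. The laws of these random functionals will define the norm of $X$.

We may assume that $q\ge2$, since $q$ can be increased and $\frac1p-\frac12<\frac12$. After renorming, the decomposition is bimonotone. Let $P_A$ be the projection associated with an interval $A\subseteq\N$, and put $w_n=P_{\{n\}}^*w$ for $w\in Z^*$. There is $C$ such that, for pairwise disjoint finite intervals $A_i$,
\begin{equation}\label{est}
\Big(\sum\|P_{A_i}z\|^q\Big)^{1/q}\le C\|z\|,\qquad\Big(\sum\|P_{A_i}^*w\|^{p'}\Big)^{1/p'}\le C\|w\|
\end{equation}
for all $z\in Z$ and $w\in Z^*$. The second inequality is dual to the upper $\ell_p$ estimate.

\medskip
\textbf{Step 1. A compact norming set.}

For $n\ge1$, let $F_n$ be a finite $2^{-n-1}$-net in the unit ball of the finite-dimensional space $P_{\{n\}}^*(Z^*)$. The set
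$$W=\{w\in2B_{Z^*}:w_n\in F_n\text{ for all }n\}$$
is weak$^*$ compact, and each map $w\mapsto w_n$ is locally constant on it. Given $z^*\in B_{Z^*}$, choose $f_n\in F_n$ within $2^{-n-1}$ of $z_n^*$. Then $z^*+\sum_n(f_n-z_n^*)$ belongs to $W$ and is within $\frac12$ of $z^*$. Therefore
\begin{equation}\label{norming}
\sup_{w\in W}|w(z)|\ge\tfrac12\|z\|\qquad(z\in Z).
\end{equation}

\medskip
\textbf{Step 2. Assigning dyadic intervals to coordinates.}

Fix $w\in W$. We parametrize its coordinates by $p'$-variation. Let $v_n$ be the maximum of $\sum_i\|P_{A_i}^*w\|^{p'}$ over all families of disjoint intervals $A_i\subseteq\{1,\dots,n\}$, and let $v_0=0$. By \eqref{est}, $v_n\le\Lambda:=(2C)^{p'}$. Moreover,
$$\|P_{(m,n]}^*w\|^{p'}\le v_n-v_m\qquad(m<n).$$
Put
$$d_n=\frac{v_n-v_{n-1}}{2\Lambda}+2^{-n-1},\qquad\sigma_0=0,\qquad\sigma_n=d_1+\dots+d_n\le1.$$
Let $J_n=J_n(w)$ be the leftmost of the longest dyadic intervals contained in $[\sigma_{n-1},\sigma_n)$. Then $|J_n|>d_n/4\ge2^{-n-3}$, and $J_n$ depends only on $w_1,\dots,w_n$.

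The intervals $J_n$ are disjoint and ordered from left to right. So, for $I\in\D$ and any fixed $N$, the set $A_I=\{n\le N:J_n\subseteq I\}$ is an interval of integers, possibly empty, and
\begin{equation}\label{holder}
\|P_{A_I}^*w\|^{p'}\le2\Lambda\sum_{n\in A_I}d_n\le8\Lambda|I|.
\end{equation}

\medskip
\textbf{Step 3. The random functionals.}

The number $\delta=1-2(\frac1p-\frac1q)$ is positive. Fix $\rho$ with $2^{-\delta}<\rho<1$. Let $(\beta_I)_{I\in\D}$ be independent random variables, each equal to $1/\rho$ with probability $\rho$ and to $0$ otherwise. For $I\in\D$ define
$$M_I=\prod_{I'\supseteq I}\beta_{I'},\qquad D_I=(\beta_I-1)\prod_{I'\supsetneq I}\beta_{I'},$$
where $I'$ runs over $\D$. Then $M_J=1+\sum_{I\supseteq J}D_I$. The variables $D_I$ have mean zero, and $\mathbb ED_I^2=(\rho^{-1}-1)\rho^{-j}$ for $I\in\D_j$. They are pairwise orthogonal: if $I\ne I'$ and $|I|\le|I'|$, then $\beta_I-1$ is independent of the other factors of $D_ID_{I'}$.

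For $w\in W$ consider the random sequence of functionals
$$\xi^w=\big(M_{J_n(w)}\,w_n\big)_{n\in\N}.$$
Its $n$th term lies in the finite set $K_n=\{0\}\cup\{\rho^{-k}f:f\in F_n,\ 1\le k\le n+3\}$. Let $\mu_w$ be the law of $\xi^w$ on the compact metrizable space $K=\prod_nK_n$. The joint law of the first $n$ terms depends only on $w_1,\dots,w_n$. Hence $w\mapsto\int f\,d\mu_w$ is continuous on $W$ for every $f\in C(K)$.

Let $K_0\subseteq K$ be the countable set of sequences that are eventually zero. We claim that
\begin{equation}\label{finite}
\mu_w(K_0)=1\qquad(w\in W).
\end{equation}
Indeed, $\sigma_n$ increases strictly to some $\sigma\le1$. For each $j$, let $I\in\D_j$ be the interval that contains all points slightly to the left of $\sigma$. Then $J_n\subseteq I$ for all large $n$, so $\xi^w\in K_0$ whenever $M_I=0$. This event has probability $1-\rho^{j+1}$, which tends to $1$.

\medskip
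\textbf{Step 4. The lattice and the embedding.}

Let $X$ be the Banach lattice obtained from $C(K)$ and the lattice seminorm
$$\|f\|_X=\sup_{w\in W}\Big(\int f^2\,d\mu_w\Big)^{1/2}$$
by dividing out the null ideal and completing. For finitely supported $z\in Z$, the formula $f_z(\xi)=\sum_n\xi_n(z)$ defines a continuous function on $K$, which depends linearly on $z$. Suppose that $z$ is supported on $\{1,\dots,N\}$, and fix $w\in W$. Then
$$f_z(\xi^w)=\sum_{n\le N}M_{J_n}w_n(z)=w(z)+\sum_{I\in\D}D_I\,w(P_{A_I}z),$$
where only finitely many terms are nonzero. By orthogonality,
\begin{equation}\label{moment}
\int f_z^2\,d\mu_w=w(z)^2+(\rho^{-1}-1)\sum_{j\ge0}\rho^{-j}\sum_{I\in\D_j}w(P_{A_I}z)^2.
\end{equation}
For fixed $j$, the $2^j$ intervals $A_I$, $I\in\D_j$, are disjoint. Using \eqref{holder}, H\"older's inequality and \eqref{est}, we get
\begin{align*}
\sum_{I\in\D_j}w(P_{A_I}z)^2&\le(8\Lambda2^{-j})^{2/p'}\sum_{I\in\D_j}\|P_{A_I}z\|^2\\
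&\le(8\Lambda2^{-j})^{2/p'}\,2^{j(1-2/q)}C^2\|z\|^2=(8\Lambda)^{2/p'}C^2\,2^{-j\delta}\|z\|^2.
\end{align*}
Since $2^{-\delta}<\rho$, the right-hand side of \eqref{moment} is at most a constant times $\|z\|^2$, uniformly in $w$. On the other hand, \eqref{moment} and \eqref{norming} give $\|f_z\|_X\ge\frac12\|z\|$. Thus $z\mapsto f_z$ extends to a linear embedding of $Z$ into $X$.

\medskip
\textbf{Step 5. The dual of $X$.}

Let $\psi\in X^*$ with $\|\psi\|\le1$. We follow the proof of Pietsch's domination theorem. For $f_1,\dots,f_k\in C(K)$ and scalars with $\sum a_i^2\le1$ we have $|\sum a_if_i|\le(\sum f_i^2)^{1/2}$. Consequently,
$$\sum_i\psi(f_i)^2\le\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_X^2=\max_{w\in W}\sum_i\int f_i^2\,d\mu_w.$$
So the convex cone in $C(W)$ generated by the functions $w\mapsto\int f^2\,d\mu_w-\psi(f)^2$ misses the open cone of strictly negative functions. Separating these cones, we find a probability measure $\pi$ on $W$ such that $\mu=\int\mu_w\,d\pi(w)$ satisfies
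$$|\psi(f)|\le\|f\|_{L_2(\mu)}\le\|f\|_X\qquad(f\in C(K)).$$
Hence $\psi(f)=\int fg\,d\mu$ for some $g\in L_2(\mu)$.

The formula $\mu(B)=\int\mu_w(B)\,d\pi(w)$ holds for clopen sets $B$, and therefore for all Borel sets. By \eqref{finite}, $\mu$ is concentrated on the countable set $K_0$. The evaluation $\delta_\xi$ at any atom $\xi$ of $\mu$ is bounded on $X$, and for a finite set $F$ of atoms,
$$\Big\|\psi-\sum_{\xi\in F}\mu(\{\xi\})g(\xi)\delta_\xi\Big\|_{X^*}\le\|g\chi_{K\setminus F}\|_{L_2(\mu)}.$$
The right-hand side can be made arbitrarily small. It follows that $X^*$ is the closed span of those evaluations $\delta_\xi$, $\xi\in K_0$, that are bounded on $X$. They are pairwise nonproportional lattice homomorphisms, hence pairwise disjoint in $X^*$. So they form an unconditional basis of $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A space with separable dual does not contain $C[0,1]$, so (1) implies (2). Proposition \ref{james} and Theorem \ref{criterion} show that (2) implies (3). That (3) implies (1) is Theorem \ref{embed}.
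\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) We use \cite[Theorem 1.7]{OS}, which states the following. Suppose that, in a separable reflexive space, every normalized weakly null tree has a branch with an upper $\ell_p$ estimate and a branch with a lower $\ell_q$ estimate, with uniform constants. Then the space embeds into a space with a $(p,q)$-decomposition.

The spaces in (1) are reflexive and satisfy this hypothesis, by a standard argument. In the respective equivalent norms, the power types give constants $a,b>0$ such that
\begin{align*}
\limsup\|x+y_n\|^p&\le\|x\|^p+a\limsup\|y_n\|^p,\\
\liminf\|x+y_n\|^q&\ge\|x\|^q+b\liminf\|y_n\|^q
\end{align*}
for every $x$ and every weakly null sequence $(y_n)$. One then chooses the terms of a branch successively, with summable errors, using the compactness of finite-dimensional balls. Theorem \ref{embed} completes the proof of (1).

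(2) A basis is asymptotic $\ell_2$ if $\|\sum x_i\|$ and $(\sum\|x_i\|^2)^{1/2}$ are uniformly equivalent for all blocks $x_1<\dots<x_m$ supported on $[m,\infty)$. We recall why such a basis is a $(\frac32,3)$-decomposition. Given any nonzero blocks $x_1<\dots<x_n$, the definition applies to each group $\{x_i:2^k\le i<2^{k+1}\}$. Since interval projections are uniformly bounded, $\|\sum x_i\|$ and $(\sum\|x_i\|^2)^{1/2}$ differ by a factor of at most $C(1+\log n)^{1/2}$.

Suppose that $\sum\|x_i\|^{3/2}=1$. At most $2^{3(k+1)/2}$ of the blocks have norm in $(2^{-k-1},2^{-k}]$, so their sum has norm $O(\sqrt{k+1}\,2^{-k/4})$. Summing over $k\ge0$ gives the upper estimate. Suppose instead that $\|\sum x_i\|=1$, and that $n_k$ of the blocks have norm greater than $2^{-k}$. Merging the others into at most $n_k+1$ blocks, we get $n_k4^{-k}=O(\log(2n_k+2))$, so $n_k=O((k+1)4^k)$. As the norms $\|x_i\|$ are uniformly bounded, so is $\sum\|x_i\|^3$. This is the lower estimate. Since $\frac23-\frac13<\frac12$, Theorem \ref{embed} applies.

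The last assertion follows from (2), because there is a hereditarily indecomposable space with an asymptotic $\ell_2$ basis \cite{AB}.
\end{proof}

We close with three questions that the present methods leave open. Theorem \ref{B} settles the critical case for decompositions, but Theorems \ref{A} and \ref{C} do not settle it for the moduli of the norm.

\begin{prob}
Suppose that a separable space has modulus of convexity of power type $4$ and modulus of smoothness of power type $4/3$. Is it linearly embeddable in a Banach lattice with separable dual?
\end{prob}

By Theorem \ref{C}, the absence of unconditional basic sequences does not force a lattice copy of $C[0,1]$. This suggests a stronger form of the unconditional basic sequence problem.

\begin{prob}
Does every infinite-dimensional reflexive space have an infinite-dimensional subspace that is linearly embeddable in a Banach lattice with separable dual?
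\end{prob}

\begin{prob}
Find an intrinsic characterization of the separable reflexive spaces that are linearly embeddable in a Banach lattice with separable dual.
\end{prob}

\end{document}
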